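\documentclass{amsart}
\usepackage{amssymb}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of Dispersive Estimates]
{A short proof that dispersive estimates fail for H\"older potentials in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldberg and Visan proved that for $n>3$ and $\alpha<\frac{n-3}2$, the $L^1\to L^\infty$ dispersive estimate for
$$
-i\partial_t u=-\Delta u+Vu,\quad u(0)=f,
$$
fails for some compactly supported $V\in C^\alpha(\R^n)$. We prove this using Duhamel's formula, conservation of the $L^2$ norm, and one Gaussian integral. The potential is a Weierstrass series in $|x|^2$ with random coefficients, and it serves for all $\alpha<\frac{n-3}2$ at once.
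\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger group on $\R^n$ is unitary on $L^2$, and its explicit kernel shows that
\begin{equation}\label{free}
\|e^{-it\Delta}f\|_\infty\le(4\pi|t|)^{-\frac n2}\|f\|_1 .
\end{equation}
For $H=-\Delta+V$ with $V$ real, the corresponding inequality is
\begin{equation}\label{disp}
\|e^{itH}P_{ac}(H)f\|_\infty\le C|t|^{-\frac n2}\|f\|_1,
\end{equation}
where the projection $P_{ac}(H)$ onto the absolutely continuous subspace removes any bound states. If $V$ decays fast enough and zero is neither an eigenvalue nor a resonance, then \eqref{disp} is known in the following cases, among others (see also the survey \cite{Survey}).
\begin{itemize}
\item \cite{GS,Sch} $n\le3$: \quad no smoothness is required
\item \cite{JSS,MV} $n\ge4$: \quad $\hat V\in L^1$
\item \cite{CCV,MV} $n=4,5$: \quad $V\in C^\alpha$ with $\alpha>\frac{n-3}2$ and decaying derivatives
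\item \cite{EG} $n=5,7$: \quad $V\in C^{\frac{n-3}2}$ with decaying derivatives
\end{itemize}

Goldberg and Visan \cite{GV} discovered that some smoothness is necessary once $n>3$: for each $\alpha<\frac{n-3}2$ there is a compactly supported $V\in C^\alpha$ which violates \eqref{disp}. They expand the resolvent in a long Born series, prove a dispersive bound for the tail, and show that the term linear in $V$ is too large. The Uniform Boundedness Principle and polynomial interpolation in the coupling constant then rule out cancellation by the intermediate terms.

The simplest earlier proof that we know of is due to Erdo\u gan, Goldberg, and Green \cite{EGG}, who also treat $L^p$ estimates and higher order operators. They avoid the low energy analysis by localizing in frequency, but otherwise keep the same scheme. In particular, they use resolvent asymptotics, the Limiting Absorption Principle, and a Born expansion whose length grows with $n$.

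The proof given here needs no resolvents, and it expands the evolution only to first order in every dimension. The main result, Theorem~\ref{T}, says that \eqref{disp} fails for the potential
\begin{equation}\label{Vomega}
V_\omega(x)=\delta\,\chi(x)\sum_{j=1}^\infty\omega_j\,j^3\,2^{-\frac{n-3}2j}\cos\big(2^j|x|^2\big)
\end{equation}
for almost every choice of coefficients $\omega_j\in[0,1]$. Here $\chi$ is a bump function supported away from the origin and $\delta$ is a small constant. The theorem of \cite{GV}, in its original form, is Corollary~\ref{cor:GV}.

The argument rests on a comparison of two powers of $t$. Take a Gaussian of width $t\ll1$ and unit $L^1$ norm, so that its squared $L^2$ norm is about $t^{-n}$, and pair its evolution at time $t$ with the original Gaussian. Now add $b\chi(x)\cos(|x|^2/t)$ to a bounded potential. The first Duhamel term changes the pairing by about $|b|t^{\frac32-n}$. By unitarity alone, all other effects together change it by $O(|b|t^{2-n})$, which is smaller. It is important to compare the two perturbed evolutions with each other, and not with the free one, since this puts the small factor $b$ in the error as well. Thus the pairing at time $2^{-j}$ is very sensitive to $\omega_j$, whatever the other coefficients may be, and it can be $O(t^{-\frac n2})$ only for a short interval of values of $\omega_j$.

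The physical mechanism is the one found in \cite{GV}: an oscillating potential reflects fast waves so that they refocus in phase. The radial profile $\cos(|x|^2/t)$, tested on data concentrated at scale $t$ about the origin, is taken from \cite{EGG}. Iterates of Duhamel's formula are a standard tool on the positive side of the problem \cite{JSS,CCV}. Random coefficients are a classical substitute for the Uniform Boundedness Principle \cite{Kahane}, and our use of one-dimensional slices is in the spirit of \cite{HSY}. The new point is that an $L^2$ bound for the difference of two evolutions replaces the entire analysis of the Born series beyond its linear term.

\section{Notes on the free evolution}

Throughout, $n>3$ and $\gamma:=\frac{n-3}2$. For real $V\in L^\infty(\R^n)$ we write $U_V(t):=e^{it(-\Delta+V)}$. The inner product is $\langle f,g\rangle=\int f\bar g$. If $T$ is bounded on $L^2$, then $\|T\|_{p\to q}\in[0,\infty]$ denotes its $L^p\to L^q$ norm, computed on $L^p\cap L^2$. Complex powers are taken with the principal branch.

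For $\Re z>0$, the Gaussian $g_z(x):=(4\pi z)^{-\frac n2}e^{-|x|^2/(4z)}$ has Fourier transform $e^{-z|\xi|^2}$, and so $U_0(s)g_z=g_{z-is}$. Our initial data will be $f_t:=g_{t^2/2}$, $t>0$, for which
\begin{equation}\label{norms}
\|f_t\|_1=1,\qquad \|f_t\|_2^2=(4\pi t^2)^{-\frac n2}\le t^{-n}.
\end{equation}

We record a formula for the product of two free waves. Given $0<s<t$, define $\sigma\in(-1,1)$, $\zeta$, and $q$ by
$$
s=\tfrac t2(1+\sigma),\qquad \zeta=1+it,\qquad q=\zeta^2-\sigma^2.
$$
Then $U_0(s)f_t=g_{z_+}$ and $U_0(t-s)f_t=g_{z_-}$, where $z_\pm=\frac t{2i}(\zeta\pm\sigma)$. Both $\zeta+\sigma$ and $\zeta-\sigma$ lie in the open first quadrant, and $\frac1{4z_+}+\frac1{4z_-}=\frac{i\zeta}{tq}$. Therefore
\begin{equation}\label{product}
[U_0(s)f_t](x)\,[U_0(t-s)f_t](x)=\Big(\frac i{2\pi t}\Big)^nq^{-\frac n2}\exp\Big(-\frac{i\zeta|x|^2}{tq}\Big).
\end{equation}
Note that $\Im(\zeta/q)<0$, because $\Re z_\pm>0$.

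\section{Two useful lemmas}

Let $V$ and $V'$ be real and bounded. Differentiating $U_{V'}(t-s)U_V(s)$ in $s$ on the common domain $H^2(\R^n)$ gives Duhamel's formula,
\begin{equation}\label{duhamel}
U_{V'}(t)-U_V(t)=i\int_0^tU_{V'}(t-s)(V'-V)U_V(s)\,ds,
\end{equation}
with the integral taken in the strong sense. By unitarity,
\begin{equation}\label{lipschitz}
\|U_{V'}(t)-U_V(t)\|_{2\to2}\le|t|\,\|V'-V\|_\infty.
\end{equation}
The following lemma is our only remainder estimate.

\begin{lemma}\label{lem:linear}
Suppose $V$ and $W$ are real, $\|V\|_\infty\le1$, and $\|V+W\|_\infty\le1$. Then for all $t>0$,
$$
\Big\|U_{V+W}(t)-U_V(t)-i\int_0^tU_0(t-s)WU_0(s)\,ds\Big\|_{2\to2}\le t^2\|W\|_\infty.
$$
\end{lemma}

\begin{proof}
Take $V'=V+W$ in \eqref{duhamel}. By \eqref{lipschitz}, replacing $U_{V+W}(t-s)$ with $U_0(t-s)$ changes the integrand by at most $(t-s)\|W\|_\infty$ in norm. Replacing $U_V(s)$ with $U_0(s)$ then changes it by at most $s\|W\|_\infty$. Add these bounds and integrate over $[0,t]$.
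\end{proof}

The second lemma disposes of $P_{ac}$. It is a weak form of Kato's theorem on small potentials \cite{Kato}. We include a proof, using the space $L^1\cap L^2$ as in an argument of Ginibre (see \cite{Survey}).

\begin{lemma}\label{lem:ac}
Let $K\subset\R^n$ be compact and $\kappa:=\max(1,|K|)$. If $V$ is real, supported in $K$, and $\|V\|_\infty\le\frac1{4\kappa}$, then $P_{ac}(-\Delta+V)=I$.
\end{lemma}

\begin{proof}
Give $Y=L^1\cap L^2$ the norm $\max(\|\cdot\|_1,\|\cdot\|_2)$, and for $t\ge0$ set
$$
m(t):=\sup\big\{|\langle U_V(t)\phi,\psi\rangle|:\|\phi\|_Y,\|\psi\|_Y\le1\big\}\le1.
$$
This function is lower semicontinuous, hence measurable. By \eqref{free} and unitarity, the same supremum for $U_0$ is at most $k(t):=\min(1,t^{-\frac n2})$, and $\int_0^\infty k\le2$.

Functions supported in $K$ obey $\|\psi\|_Y\le\kappa^{\frac12}\|\psi\|_2$. Using this twice, the second time by duality, we find for $\|\phi\|_Y\le1$ that
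$$
\|VU_V(s)\phi\|_Y\le\kappa^{\frac12}\|V\|_\infty\|U_V(s)\phi\|_{L^2(K)}\le\kappa\|V\|_\infty m(s)\le\tfrac14m(s).
$$
Now \eqref{duhamel} with $V'=0$ yields $m(t)\le k(t)+\frac14\int_0^tk(t-s)m(s)\,ds$. Thus $\int_0^Tm\le2+\frac12\int_0^Tm$ for every $T$, and $m$ is integrable.

It follows that for each $\phi\in Y$, the Fourier transform $\langle U_V(t)\phi,\phi\rangle$ of the spectral measure of $\phi$ is integrable on $\R$. This measure is therefore absolutely continuous. Since $Y$ is dense in $L^2$ and the absolutely continuous subspace is closed, $P_{ac}=I$.
\end{proof}

\section{Nondispersive estimates}

\subsection{The effect of a single oscillation}

Fix $\chi\in C_c^\infty(\R^n\setminus\{0\})$ with $0\le\chi\le1$ and $\chi\not\equiv0$. For $0<t\le1$ define
$$
W_t(x):=\chi(x)\cos\big(|x|^2/t\big),\qquad
B(t):=\int_0^t\big\langle U_0(t-s)W_tU_0(s)f_t,f_t\big\rangle\,ds.
$$
Derivatives of $W_t$ of order $k$ are $O(t^{-k})$. Interpolating between consecutive integers, we obtain
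\begin{equation}\label{holder}
\|W_t\|_{C^\alpha}\le C_\alpha t^{-\alpha}\qquad\text{for all }\alpha\ge0.
\end{equation}

\begin{lemma}\label{lem:asymptotic}
As $t\downarrow0$, the quantity $t^{n-\frac32}B(t)$ converges to a nonzero limit.
\end{lemma}

This is a calculation with \eqref{product}, carried out in Section~\ref{sec:proof}. We use it to study
$$
A_t(V):=t^{\frac n2}\langle U_V(t)f_t,f_t\rangle.
$$
Since $\|f_t\|_1=1$, we have
\begin{equation}\label{test}
|A_t(V)|\le t^{\frac n2}\|U_V(t)\|_{1\to\infty}.
\end{equation}

\begin{proposition}\label{prop:key}
There are constants $c,t_0>0$, depending only on $n$ and $\chi$, such that
$$
|A_t(V+bW_t)-A_t(V)|\ge c\,|b|\,t^{-\gamma}
$$
whenever $0<t\le t_0$, $b\in\R$, and $V$ is real with $\|V\|_\infty\le1$ and $\|V+bW_t\|_\infty\le1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear} with $W=bW_t$, together with \eqref{norms},
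$$
|A_t(V+bW_t)-A_t(V)|\ge|b|\,t^{\frac n2}\big(|B(t)|-t^{2-n}\big)
=|b|\,t^{-\gamma}\big(t^{n-\frac32}|B(t)|-t^{\frac12}\big).
$$
By Lemma~\ref{lem:asymptotic}, the last factor has a positive limit as $t\downarrow0$.
\end{proof}

\subsection{The full potential}

Let $\Omega=[0,1]^{\mathbb N}$, with the product $\mathbb P$ of Lebesgue measures. In the present notation, \eqref{Vomega} reads
$$
V_\omega=\delta\sum_{j=1}^\infty\omega_j\,j^3\,2^{-\gamma j}\,W_{2^{-j}},\qquad\omega\in\Omega.
$$

\begin{theorem}\label{T}
Suppose $n>3$ and $\delta>0$ is sufficiently small, depending on $n$ and $\chi$. Write $H_\omega=-\Delta+V_\omega$.
\begin{enumerate}
\item[(i)] For every $\omega$ and every $0\le\alpha<\frac{n-3}2$, the series for $V_\omega$ converges in $C^\alpha(\R^n)$, and $\|V_\omega\|_{C^\alpha}\le C'_\alpha\delta$.
\item[(ii)] For every $\omega$, we have $P_{ac}(H_\omega)=I$.
\item[(iii)] For almost every $\omega$,
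$$
t^{\frac n2}\big\|e^{itH_\omega}P_{ac}(H_\omega)\big\|_{1\to\infty}\longrightarrow\infty\qquad\text{as }t=2^{-j}\to0.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{holder} and the convergence of $\sum j^32^{-(\gamma-\alpha)j}$. In particular, for small $\delta$ every $V_\omega$ satisfies the hypotheses of Lemma~\ref{lem:ac} with $K=\supp\chi$. This gives (ii), and also $\|V_\omega\|_\infty\le1$.

For (iii), consider the sets
$$
E_j:=\big\{\omega\in\Omega:|A_{2^{-j}}(V_\omega)|\le j\big\}.
$$
They are closed in the product topology, since $\omega\mapsto V_\omega$ is continuous into $L^\infty$ and $A_t$ is continuous by \eqref{lipschitz}. Let $t=2^{-j}\le t_0$, and suppose that $\omega,\omega'\in E_j$ differ only in the $j$th coordinate. Then $V_{\omega'}=V_\omega+bW_t$ with $b=\delta j^3t^\gamma(\omega_j'-\omega_j)$, so Proposition~\ref{prop:key} gives
$$
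2j\ge|A_t(V_{\omega'})-A_t(V_\omega)|\ge c\,\delta j^3|\omega_j'-\omega_j|.
$$
Thus every slice of $E_j$ in the $j$th direction has diameter at most $2/(c\delta j^2)$. By Fubini's theorem, $\mathbb P(E_j)\le2/(c\delta j^2)$. These bounds are summable, so by the Borel--Cantelli lemma almost every $\omega$ satisfies $|A_{2^{-j}}(V_\omega)|>j$ for all large $j$. In view of \eqref{test} and (ii), this proves (iii).
\end{proof}

The main theorem of \cite{GV} is phrased in terms of the following space. Given $0\le\alpha<\frac{n-3}2$, let $X$ be the completion of the smooth functions supported in $B(0,5)\setminus B(0,\frac52)$ in the norm $\|V\|_X=\|(1-\Delta)^{\alpha/2}V\|_\infty$.

\begin{corollary}[Goldberg--Visan]\label{cor:GV}
Suppose $n>3$. There is a real $V\in X$ with $\|V\|_X\le1$ for which \eqref{disp} holds with no finite constant $C$.
\end{corollary}

\begin{proof}
Take $\chi$ supported in $\{3<|x|<4\}$ and fix $\beta\in(\alpha,\gamma)$. The operator $(1-\Delta)^{\alpha/2}$ is bounded from $C^\beta$ to $L^\infty$; see \cite[Chapter V, \S4]{Stein}. By Theorem~\ref{T}(i), the smooth partial sums of $V_\omega$ therefore converge in $X$, and $\|V_\omega\|_X\le1$ if $\delta$ is small. Choose any $\omega$ for which Theorem~\ref{T}(iii) holds.
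\end{proof}

\begin{remark}
For small $\delta$, zero is neither an eigenvalue nor a resonance of $H_\omega$. Indeed, the kernel of $(-\Delta)^{-1}$ is locally integrable, so any $g\in L^2_{\mathrm{loc}}$ with $g=-(-\Delta)^{-1}V_\omega g$ satisfies $\|g\|_{L^2(K)}\le C\delta\|g\|_{L^2(K)}$, where $K=\supp\chi$. Hence $g$ vanishes on $K$, and then everywhere. One may also make the potential nonnegative by adding $\delta\chi\sum j^32^{-\gamma j}$, which does not affect the proof.
\end{remark}

\begin{remark}
The argument also recovers the failure of $L^p\to L^{p'}$ dispersive estimates for $-\Delta+V$ proved in \cite{EGG}. Let $1\le p<\frac{2n}{n+3}$, so that $\gamma_p:=\gamma-\frac n{p'}>0$. Since $\|f_t\|_p=C_pt^{-n/p'}$, we have
$$
t^{\frac n{p'}}|A_t(V)|\le C_p^2\,t^{\frac n2-\frac n{p'}}\|U_V(t)\|_{p\to p'}.
$$
Repeat the proof of Theorem~\ref{T} with $\gamma_p$ in place of $\gamma$ in the series, and with $t^{n/p'}A_t$ in place of $A_t$. This produces a potential, lying in $C^\alpha$ for all $\alpha<\gamma_p$, for which the right-hand side is unbounded as $t\to0$.
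\end{remark}

\section{Proof of Lemma \ref{lem:asymptotic}}\label{sec:proof}

Assume $0<t\le\frac12$. For $\Im w\le0$, set
$$
F(w):=\int_{\R^n}\chi(x)e^{-iw|x|^2}\,dx=\int_0^\infty h(\rho)e^{-iw\rho}\,d\rho,
$$
where the second form comes from polar coordinates with $\rho=|x|^2$. Since $\chi$ vanishes near the origin, $h\in C_c^\infty((0,\infty))$. Integrating by parts $n$ times gives
\begin{equation}\label{decay}
|F(w)|\le C|w|^{-n}.
\end{equation}

As $f_t$ is real, $U_0(t-s)^*f_t$ is the complex conjugate of $U_0(t-s)f_t$. The integrand in $B(t)$ is therefore the integral of $W_t$ against the product \eqref{product}. Writing the cosine as a sum of two exponentials and using $ds=\frac t2\,d\sigma$, we obtain the exact formula
\begin{equation}\label{exact}
t^{n-\frac32}B(t)=\frac{i^n}{4(2\pi)^n}\sum_\pm t^{-\frac12}\int_{-1}^1q^{-\frac n2}F(w_\pm)\,d\sigma,
\qquad w_\pm:=\frac{\zeta\pm q}{tq}.
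\end{equation}
Here $\Im w_\pm=t^{-1}\Im(\zeta/q)<0$ and $|q|\le3$, so \eqref{decay} implies
\begin{equation}\label{dominate}
\big|q^{-\frac n2}F(w_\pm)\big|\le C|q|^{\frac n2}\Big(\frac t{|\zeta\pm q|}\Big)^n\le C'\Big(\frac t{|\zeta\pm q|}\Big)^n.
\end{equation}

For the plus sign, $\Re(\zeta+q)=2-t^2-\sigma^2\ge\frac34$. This term of \eqref{exact} is thus $O(t^{n-\frac12})$ and tends to zero.

For the minus sign, substitute $\sigma=t^{\frac12}\tau$, which absorbs the factor $t^{-\frac12}$. Then
$$
\zeta-q=\sigma^2+t^2-it=t(\tau^2+t-i).
$$
By \eqref{dominate}, the integrand is at most $C'(1+\tau^4)^{-\frac n2}$ in absolute value. For fixed $\tau$ we have $q\to1$ and $w_-\to\tau^2-i$ as $t\downarrow0$. Dominated convergence now shows that
\begin{align*}
\lim_{t\downarrow0}t^{-\frac12}\int_{-1}^1q^{-\frac n2}F(w_-)\,d\sigma
&=\int_\R F(\tau^2-i)\,d\tau\\
&=\lim_{R\to\infty}\int_{\R^n}\chi(x)e^{-|x|^2}\int_{-R}^Re^{-i\tau^2|x|^2}\,d\tau\,dx\\
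&=\sqrt\pi\,e^{-\frac{i\pi}4}\int_{\R^n}\chi(x)\frac{e^{-|x|^2}}{|x|}\,dx.
\end{align*}
The last step is Fresnel's integral, which converges uniformly for $x\in\supp\chi$. The result is nonzero because $\chi\ge0$ and $\chi\not\equiv0$, and the lemma follows. \qed

\end{document}
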